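\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\Lul}{L^1_{\rm ul}}

\begin{document}

\title{NonLocal Systems of Balance Laws in Several Space Dimensions:\\
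  the Sharp Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Systems of nonlinear balance laws coupled through a convolution are known to be well posed for data of bounded variation. We determine how far this assumption can be relaxed. If the kernel is in $BV$, every bounded datum yields an entropy solution. If the kernel is also H\"older continuous with exponent $\gamma\in[0,1]$, where $\gamma=0$ means bounded, the solution is unique and stable provided the $L^1$ modulus of continuity $\omega$ of the datum satisfies
\[
  \int_0^1\Big(\frac{r}{\omega(r)}\Big)^{\frac1{1+\gamma}}\frac{dr}{r}=+\infty .
\]
For every $\gamma$ and every dimension $N\ge2$, uniqueness fails for each $\omega$ violating this condition, already for $\partial_tu+\div\left(u(1-u)\,\theta*u\right)=0$. In particular, it fails in $L^1\cap L^\infty$ with a $C^\infty_c$ kernel. With an unbounded $W^{1,1}$ kernel and $N\geq4$, it can fail even for $BV$ data.
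\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:main}
  \left\{
  \begin{array}{l}
    \partial_tu_i+\div\phi_i(t,x,u_i,\theta*u)=\Phi_i(t,x,u_i,\theta*u)\\
    u_i(0,x)=\bar u_i(x)
  \end{array}\right.
  \qquad i=1,\dots,n
\end{equation}
for the unknown $u=(u_1,\dots,u_n)$, with $t\ge0$ and $x\in\R^N$. The kernel $\theta$ takes values in $\R^{m\times n}$ and the convolution acts on the space variable. Models of this form describe crowds, sedimentation, conveyor belts and laser cutting, see~\cite{ACG,BBKT,CM}.

Colombo and Marcellini~\cite[Theorem~2.2]{CM} proved local existence, uniqueness and $L^1$ Lipschitz dependence for~\eqref{eq:main}. They require $\theta\in C^2_c$, data in $L^1\cap L^\infty\cap BV$, and the integrability in $x$ of $\Phi$ and of several derivatives of $\phi$ and $\Phi$. The later uniqueness results known to us for fluxes nonlinear in $u_i$, such as~\cite{AHV,Ch,PR}, keep the $BV$ assumption. The one closest to the present work is due to Chodron de Courcel~\cite{Ch}. It gives the well posedness of $\partial_tu+\div(f(u)\,\theta*u)=0$ when both $\theta$ and $\bar u$ are in $L^\infty\cap BV$. The $BV$ bounds in~\cite{Ch} also hold for unbounded kernels, but the stability estimate does not cover them.

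There are reasons to expect that no regularity of the datum is needed. None is needed in Kru\v zkov's theory~\cite{Kr}. None is needed when the flux is linear in $u_i$, even with a $BV$ kernel~\cite{CCS}. For fluxes of product form, existence is also known without $BV$ bounds~\cite{BJ,PD}. The natural conjecture is thus that~\eqref{eq:main} is well posed in $L^1\cap L^\infty$, at least for smooth kernels.

We disprove this conjecture and identify the condition that replaces bounded variation. For the smooth kernels of~\cite{CM}, it reads
\[
  \int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=+\infty ,
\]
where $\omega$ is the $L^1$ modulus of continuity of $\bar u$, and it is optimal in every dimension. Hence $\omega(r)=r|\log r|^2$ ensures uniqueness, while $r|\log r|^a$ with $a>2$ does not. For kernels in $BV\cap C^{0,\gamma}$ and $N\geq2$, the critical power of the logarithm is $1+\gamma$. We also remove the integrability assumptions on the data and on the coefficients. We know of no earlier example of non uniqueness of entropy solutions in this class; the example in~\cite{DFR} concerns weak solutions that violate the entropy condition.

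The positive results rest on Kru\v zkov's doubling of variables, kept at a fixed scale as in Kuznetsov~\cite{Ku}. The use of a slowly decaying doubling kernel to propagate a modulus of continuity is in the spirit of Ben Belgacem and Jabin~\cite{BJ}. The gain over the usual Osgood condition comes from a second order differential inequality, as it does for the Vlasov--Poisson system in~\cite{Mi}. Osgood conditions on the kernel and on the speed, for linear fluxes, are considered in~\cite{IS}.

\smallskip

Section~\ref{sec:AR} contains the existence and uniqueness theorems. Their optimality is the subject of Section~\ref{sec:NU} for $N\ge2$ and of Section~\ref{sec:1D} for $N=1$. The proofs are collected in Section~\ref{sec:TD}.

\section{Analytic Results}\label{sec:AR}

We fix $\hat I=[0,\hat T]$ and write $\mathcal U_U=[-U,U]$. The open ball of radius $r$ centered at $0$ is $\B_r$, and $\nabla$ is the gradient in $x$. The $L^\infty$ norm of a vector is the largest of those of its components. We set $\norm{g}_{\Lul}=\sup_x\norm{g}_{L^1(x+\B_1)}$. Functions in $C^{0,\gamma}$ are bounded, and $C^{0,0}=L^\infty$. Our assumptions are the following.
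\begin{description}
\item[($\boldsymbol\phi$)] For every $U>0$, on $\hat I\times\R^N\times\mathcal U_U\times\mathcal U_U^m$ the maps $\phi_i(t,x,u,A)$ and their first derivatives in $(x,u,A)$ are continuous, bounded, and Lipschitz in $(x,u,A)$ uniformly in $t$.
\item[($\boldsymbol\Phi$)] On the same sets, the maps $\Phi_i$ are continuous, bounded, and Lipschitz in $(x,u,A)$ uniformly in $t$.
\item[($\boldsymbol\theta$)] $\theta\in BV(\R^N;\R^{m\times n})$; in particular, $\theta\in L^1$.
\end{description}
Estimates in $L^1(\R^N)$ need one more condition, in which $\div_x$ and $\nabla_x$ act only on the explicit dependence on $x$.
\begin{description}
\item[($\boldsymbol\lambda$)] For every $U>0$ there are $C_U>0$ and $\lambda_U\in L^1(\hat I\times\R^N)$ such that, for all $t\in\hat I$, $u\in\mathcal U_U$, $A\in\mathcal U^m_U$ and a.e.\ $x$,
\[
  |\Phi_i|+|\nabla_x\Phi_i|+|\div_x\phi_i|+|\nabla_x\div_x\phi_i|\le\lambda_U(t,x)+C_U(|u|+|A|).
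\]
\end{description}
The hypotheses of~\cite[Theorem~2.2]{CM} imply all four conditions.

By a \emph{field} we mean a bounded continuous map $A\colon[0,T]\times\R^N\to\R^m$ with $\nabla A\in L^\infty$. For a given index $i$, we put $\phi^A(t,x,c)=\phi_i(t,x,c,A(t,x))$ and $\Phi^A(t,x,c)=\Phi_i(t,x,c,A(t,x))$.

\begin{definition}\label{def:sol}
A bounded $w\in C^0([0,T];\Lloc(\R^N))$ is a \emph{Kru\v zkov solution} of the $i$-th equation with field $A$ if, for all $c\in\R$, in the sense of distributions,
\begin{equation}\label{eq:ent}
  \partial_t|w-c|+\div\left[\sgn(w-c)\left(\phi^A(t,x,w)-\phi^A(t,x,c)\right)\right]
  \le\sgn(w-c)\left[\Phi^A(t,x,w)-\div\phi^A(t,x,c)\right].
\end{equation}
A map $u$ is a \emph{solution} to~\eqref{eq:main} on $[0,T]$ if $u(0)=\bar u$ and each $u_i$ is a Kru\v zkov solution of the $i$-th equation with field $\theta*u$.
\end{definition}

This is the notion used in~\cite{CM}. Note that $\theta*u$ is a field by~($\boldsymbol\theta$).

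\begin{theorem}\label{thm:ex}
Assume ($\boldsymbol\phi$), ($\boldsymbol\Phi$) and ($\boldsymbol\theta$).
\begin{enumerate}[(i)]
\item For every $\bar U>0$ there is $T_*>0$ such that, if $\norm{\bar u}_{L^\infty}\le\bar U$, then~\eqref{eq:main} has a solution on $[0,T_*]$ with $\norm{u}_{L^\infty}\le\bar U+1$. It can be continued up to $\hat T$, or until its $L^\infty$ norm becomes unbounded.
\item A uniformly bounded sequence of solutions on $[0,T]$, whose data converge in $\Lloc$, has a subsequence converging in $C^0([0,T];\Lloc)$ to a solution.
\item If ($\boldsymbol\lambda$) holds and $\bar u\in L^1$, every solution on $[0,T]$ belongs to $C^0([0,T];L^1)$.
\end{enumerate}
\end{theorem}

A \emph{modulus} is a continuous concave function $\omega$ on $[0,+\infty[$ with $\omega(0)=0$ and $\omega(r)\ge r$. A function $g$ \emph{has modulus $\omega$ in $X$} if $\norm{g(\cdot+z)-g}_X\le\omega(|z|)$ for all $z\in\R^N$. Every $L^1$ function has a modulus in $L^1$, and a linear one exactly when it is in $BV$. For $\gamma\in[0,1]$ we define
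\[
  \mu(r)=\left(\omega(r)/r\right)^{1/(1+\gamma)},
\]
which is non increasing and at least $1$. The key condition is
\begin{equation}\label{eq:O}
  \int_0^1\frac{dr}{r\,\mu(r)}=+\infty. \tag{$\mathbf O_\gamma$}
\end{equation}

\begin{theorem}\label{thm:main}
Assume ($\boldsymbol\phi$), ($\boldsymbol\Phi$), ($\boldsymbol\theta$) and one of the following:
\begin{enumerate}[(a)]
\item $X=\Lul$ and $\theta$ has compact support;
\item $X=L^1$, ($\boldsymbol\lambda$) holds and the data are in $L^1$.
\end{enumerate}
Let $u,v$ be solutions on $[0,T]$, bounded by $U$, with data $\bar u,\bar v$. Let $\bar u$ have modulus $\omega$ in $X$. Then there is $\mathcal C$, depending only on $\phi,\Phi,\theta,U,T$ and, in case~(b), on $\norm{\bar u}_{L^1}$, such that for all $t\in[0,T]$:
\begin{enumerate}[(i)]
\item $u(t)$ has modulus $\mathcal C\,\omega$ in $X$.
\item If moreover $\theta\in C^{0,\gamma}$ with $\gamma\in[0,1]$, then for every positive $y_0\ge\norm{\bar u-\bar v}_X$,
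\begin{equation}\label{eq:stab}
  \norm{u(t)-v(t)}_X\le\mathcal C\,\omega(y(t)),
  \qquad\text{where}\qquad
  \int_{y_0}^{y(t)}\frac{dr}{r\,\mu(r)}=\mathcal C\,t .
\end{equation}
In particular, if~\eqref{eq:O} holds, the solution with datum $\bar u$ is unique.
\end{enumerate}
\end{theorem}

No regularity is asked of $v$. For $\omega(r)=Kr$, estimate~\eqref{eq:stab} gives
\[
  \norm{u(t)-v(t)}_X\le\mathcal CKe^{\mathcal CKt}\norm{\bar u-\bar v}_X,
\]
so case~(b) contains the well posedness theorems of~\cite{CM} and~\cite{Ch}. If $\omega(r)=r|\log r|^{a}$ near $0$, then~\eqref{eq:O} means $a\le1+\gamma$, and at the endpoint the dependence on the datum is H\"older continuous.

Case~(a) admits periodic and constant data. It covers the laser cutting model of~\cite[Section~3]{CM} with no cutoff in the flux and with the flat plate, which is not integrable, as datum. It also covers the example $\partial_tu=(\eta*u)\,u$, $\bar u=1$, $\int\eta=1$, of~\cite[Section~2]{CM}, whose solution is $1/(1-t)$. Thus the blow up allowed by Theorem~\ref{thm:ex} does occur.

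\section{A Saturated Flow with Infinitely Many Solutions}\label{sec:NU}

Consider the scalar conservation law
\begin{equation}\label{eq:sat}
  \partial_tu+\div\left(f(u)\;\theta*u\right)=0,\qquad f(u)=u(1-u),
\end{equation}
with $\theta\colon\R^N\to\R^N$. It satisfies ($\boldsymbol\phi$), ($\boldsymbol\Phi$) and ($\boldsymbol\lambda$).

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $N\ge2$ and $\gamma\in[0,1]$. There is a compactly supported $\theta\in W^{1,1}\cap C^{0,\gamma}$, of class $C^\infty$ if $\gamma=1$, with the following property. For every modulus $\omega$ violating~\eqref{eq:O} there is a bounded set $E$ such that $\one_E$ has modulus $C\omega$ in $L^1$, for some $C$, and~\eqref{eq:sat} has infinitely many solutions with datum $\one_E$ on every interval $[0,T]$.
\item Let $N\ge4$. There are a compactly supported $\theta\in W^{1,1}\cap\bigcap_{q<\infty}L^q$ and a bounded set $E$ of finite perimeter such that~\eqref{eq:sat} has infinitely many solutions with datum $\one_E$ on every interval $[0,T]$.
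\end{enumerate}
The solutions constructed take values in $[0,1]$ and are supported in a fixed ball. One of them is stationary.
\end{theorem}

Multiplying the flux by a cutoff in $x$ does not affect these solutions. Hence, for $\gamma=1$, non uniqueness occurs under all the assumptions of~\cite[Theorem~2.2]{CM} except $\bar u\in BV$. The solutions in~(ii) are in $BV$ at all times by Theorem~\ref{thm:main}(i). So the boundedness of the kernel cannot be dropped from Theorem~\ref{thm:main}, nor from~\cite{Ch}. We do not know whether~(ii) holds for $N=2,3$.

The mechanism is as follows. Part of $\partial E$ is a comb with vertical teeth of many sizes, at rest in a vertical velocity field. A small horizontal velocity opens a rarefaction on one side of each tooth. There $f(u)>0$, so mass moves upwards, and the kernel turns this displacement into more horizontal velocity. Teeth of width about $r$ amplify a perturbation at rate $\mu(r)$ until they are worn out, and then wider teeth take over. When~\eqref{eq:O} fails, the whole cascade takes a finite time and can start from zero.

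\section{One Space Dimension}\label{sec:1D}

On the line there is no transversal direction, and the answer depends on the source term.

\begin{proposition}\label{prop:1D}
Let $N=1$.
\begin{enumerate}[(i)]
\item If ($\boldsymbol\phi$) and ($\boldsymbol\theta$) hold and $\Phi\equiv0$, then the solution to~\eqref{eq:main} is unique for every $\bar u\in L^\infty$.
\item Let $f(u)=u(1-u)$ and let $\theta\in C_c^\infty(\R)$ equal $1$ on $[-10,10]$. For every modulus $\omega$ violating ($\mathbf O_1$) there is a bounded set $E$ such that $\one_E$ has modulus $C\omega$ in $L^1$, for some $C$, and
\begin{equation}\label{eq:1D}
  \partial_tu+\partial_x\left(f(u)\,(\theta*u-1)\right)=f(u)
\end{equation}
has infinitely many solutions with datum $\one_E$ on every interval $[0,T]$.
\end{enumerate}
\end{proposition}

For smooth kernels, ($\mathbf O_1$) is therefore the exact threshold for~\eqref{eq:main} in every dimension. We make no claim of optimality when $N=1$ and $\gamma<1$.

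\section{Technical Details}\label{sec:TD}

We first compare two Kru\v zkov solutions at a fixed scale $\epsilon$. This single estimate yields compactness, the solvability of the equations with a given field, and then Theorems~\ref{thm:ex} and~\ref{thm:main}. The counterexamples follow. The letter $C$ denotes constants that may change from line to line.

We use the following classical fact~\cite[\S\,4]{Kr}. Let $g(t,x,w)$, $G(t,x,w)$ and $\bar w(x)$ be smooth and bounded with all their derivatives. Then the problems $\partial_tw+\div g=G+\nu\Delta w$, $w(0)=\bar w$, have classical solutions with bounded derivatives. As $\nu\to0$, these converge in $C^0([0,T];\Lloc)$ to a Kru\v zkov solution. By the maximum principle, all of them satisfy
\begin{equation}\label{eq:max}
  \norm{w(t)}_{L^\infty}\le\norm{\bar w}_{L^\infty}+t\sup|G-\div_xg| .
\end{equation}

For $c$ outside the range of $w$, inequality~\eqref{eq:ent} reduces to the weak formulation. We may therefore \emph{truncate} $\phi$ and $\Phi$, that is, multiply them by a compactly supported cutoff in $(u,A)$ equal to $1$ near the values attained.

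\paragraph{Weights.}
Let $\rho(z)=c_N(1+|z|)^{-N-2}$ have integral $1$ and set $\rho_\epsilon=\epsilon^{-N}\rho(\cdot/\epsilon)$. Then
\begin{equation}\label{eq:rho}
  |\nabla\rho_\epsilon(z)|=\frac{(N+2)\,\rho_\epsilon(z)}{\epsilon+|z|},\qquad
  \int|z|\,\rho_\epsilon(z)\,dz=C\epsilon,\qquad
  \rho_\epsilon(z)\le C\rho_\epsilon(z')\ \text{ if }|z-z'|\le\epsilon .
\end{equation}
Given a positive $p\in L^1$, define
\[
  [a,b]=[a,b]_{\epsilon,p}=\iint|a(x)-b(y)|\,p(x)\,\rho_\epsilon(x-y)\,dx\,dy .
\]
For vectors we sum over the components. If $a,b$ are bounded, then $[a,b]\to\int|a-b|\,p$ as $\epsilon\to0$. Moreover, $[a,a]\to0$ uniformly for $a$ in a set that is bounded in $L^\infty$ and relatively compact in $\Lloc$.

We may assume $\theta\ne0$. Let $\pi$ be the probability measure proportional to $|\theta|\,dz+|D\theta|$, and set $\mathcal Mp(x)=\int p(x+z)\,d\pi(z)$. A positive bounded $p_0$ with $|\nabla p_0|\le p_0$ \emph{generates} the weight $p=\sum_{k\ge0}2^{-k}\mathcal M^kp_0$. It satisfies
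\[
  p_0\le p\le2\sup p_0,\qquad|\nabla p|\le p,\qquad\mathcal Mp\le2p,\qquad\norm p_{L^1}=2\norm{p_0}_{L^1}.
\]
From $\mathcal Mp\le2p$ and Fubini's theorem we get, for generated weights,
\begin{equation}\label{eq:conv}
  [\theta*a,\theta*b]+[D\theta*a,D\theta*b]\le C\,[a,b],\qquad
  \int\left(|\theta*a|+|D\theta*a|\right)p\le C\int|a|\,p .
\end{equation}
We call $p_*$ the weight generated by $e^{-|x|}$.

\begin{lemma}\label{lem:dbl}
Let $u,v$ be Kru\v zkov solutions of the $i$-th equation with fields $A,B$. Let $u$, $v$, $A$, $B$, $\nabla A$, $\nabla B$ be bounded by $U$. Let $p\in L^1$ be positive, with $|\nabla p|\le\Lambda p$ and $\Lambda\ge1$. Then, for $\epsilon>0$ and $t\in[0,T]$,
\[
  [u,v](t)\le[u,v](0)+C\int_0^t\left(\Big(\Lambda+\frac{\norm{A-B}_{L^\infty(\R^N)}}{\epsilon}\Big)[u,v]+[A,B]+[\nabla A,\nabla B]\right)d\tau+C\epsilon\,\Gamma,
\]
where $\Gamma=\norm p_{L^1}$. If ($\boldsymbol\lambda$) holds and $p\le2$, one may also take
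\[
  \Gamma=\norm{\lambda_U}_{L^1}+\sup_t\left(\norm{v(t)}_{L^1}+\norm{B(t)}_{W^{1,1}}\right).
\]
The constant $C$ depends only on $N,m,T,U$ and on the constants in the assumptions on $\phi$ and $\Phi$.
\end{lemma}

\begin{proof}
Set $\Psi(x,y)=p(x)\rho_\epsilon(x-y)$. Since $\Psi\in W^{1,1}(\R^{2N})$ and all other terms are bounded, $\Psi$ can be used in test functions. Write~\eqref{eq:ent} for $u(t,x)$ with $c=v(t',y)$, and for $v(t',y)$ with $c=u(t,x)$. Test with $\Psi$ times a function of $t$ times a mollifier in $t-t'$, and add. Bound the flux and source terms by their absolute values, and let the mollifier concentrate, using the continuity of translations in $L^1$. Omitting $t$, and writing $u=u(x)$, $v=v(y)$, we obtain
\[
  \frac{d}{dt}[u,v]\le\iint\left(|\mathcal F|+|\mathcal G|\,\Psi\right)dx\,dy,
\]
where
\begin{align*}
  \mathcal F&=\left(\phi^A(x,u)-\phi^A(x,v)\right)\cdot\nabla_x\Psi+\left(\phi^B(y,u)-\phi^B(y,v)\right)\cdot\nabla_y\Psi,\\
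  \mathcal G&=\Sigma\left(x,u,v,A(x),\nabla A(x)\right)-\Sigma\left(y,v,u,B(y),\nabla B(y)\right),\\
  \Sigma(x,a,b,A,P)&=\Phi_i(x,a,A)-\div_x\phi_i(x,b,A)-\nabla_A\phi_i(x,b,A):P .
\end{align*}
We have $\nabla_x\Psi=\rho_\epsilon\nabla p+p\nabla\rho_\epsilon$ and $\nabla_y\Psi=-p\nabla\rho_\epsilon$. Also,
\[
  |\partial_c\phi^A(x,c)-\partial_c\phi^B(y,c)|\le C\left(|x-y|+\norm{A-B}_{L^\infty}\right).
\]
By~\eqref{eq:rho}, it follows that $|\mathcal F|\le C\left(\Lambda+\norm{A-B}_{L^\infty}/\epsilon\right)|u-v|\,\Psi$.

Since $\Sigma$ is Lipschitz on the relevant range,
\[
  |\mathcal G|\le C\left(|u-v|+|A(x)-B(y)|+|\nabla A(x)-\nabla B(y)|\right)+\mathcal E,
\]
where $\mathcal E=|\Sigma(x,v,v,B(y),\nabla B(y))-\Sigma(y,v,v,B(y),\nabla B(y))|\le C|x-y|$. Under~($\boldsymbol\lambda$) we also have, for a.e.\ $(x,y)$,
\[
  \mathcal E\le C|x-y|\left(\int_0^1\lambda_U\left(t,y+a(x-y)\right)da+|v(y)|+|B(y)|+|\nabla B(y)|\right).
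\]
In both cases $\int_0^T\iint\mathcal E\,\Psi\le C\epsilon\,\Gamma$ by~\eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $\phi^k,\Phi^k$ satisfy ($\boldsymbol\phi$) and ($\boldsymbol\Phi$) uniformly in $k$. Let $u^k$ be corresponding Kru\v zkov solutions with fields $A^k$, where $u^k,A^k,\nabla A^k$ are uniformly bounded. If $\sup_{k,t}[u^k,u^k]_{\epsilon,p_*}\to0$ as $\epsilon\to0$, then a subsequence converges in $C^0([0,T];\Lloc)$ to some $u$.

Suppose also that $\phi^k$, its first derivatives in $(x,u,A)$ and $\Phi^k$ converge locally uniformly to those of $\phi$ and to $\Phi$. Suppose that, along the subsequence, $(A^k,\nabla A^k)\to(A,\nabla A)$ in $\Lloc$ for a field $A$. Then $u$ is a Kru\v zkov solution with field $A$.
\end{lemma}

\begin{proof}
For fixed $\epsilon$, the equation shows that the functions $\rho_\epsilon*u^k$ are uniformly Lipschitz in $(t,x)$. Moreover, $\int|u^k-\rho_\epsilon*u^k|\,p_*\le[u^k,u^k]$. Compactness follows from the Ascoli--Arzel\`a theorem. Inequality~\eqref{eq:ent} passes to the limit whenever $\{u=c\}$ is negligible, hence for all but countably many $c$. For the remaining $c$, average the limits from above and from below.
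\end{proof}

\begin{lemma}\label{lem:frozen}
Let $A$ be a field.
\begin{enumerate}[(i)]
\item If two Kru\v zkov solutions with field $A$ agree on $x_0+\B_r$ at time $0$, then they agree on $x_0+\B_{r-Ct}$ at time $t$, with $C$ as in Lemma~\ref{lem:dbl}. In particular, the datum determines the solution.
\item If $\phi$ and $\Phi$ are truncated, every $\bar w\in L^\infty$ yields a Kru\v zkov solution $w$ with field $A$, and
\[
  \norm{w(t)}_{L^\infty}\le\norm{\bar w}_{L^\infty}+C\,t\left(1+\norm{\nabla A}_{L^\infty}\right),
\]
with $C$ depending only on $\phi,\Phi$. It is the limit in $C^0([0,T];\Lloc)$ of the solutions obtained by mollifying $\phi,\Phi,A,\bar w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:dbl} with $B=A$ and $p=e^{-\Lambda|x-x_0|}$, and let $\epsilon\to0$. Gronwall's lemma gives $\int|u(t)-v(t)|\,p\le e^{C\Lambda t}\int|u(0)-v(0)|\,p$. Now let $\Lambda\to+\infty$.

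(ii) Extend the coefficients as constants in $t$ outside $[0,T]$ and mollify in all variables. The resulting solutions $w^k$ satisfy the stated bound by~\eqref{eq:max}. Lemma~\ref{lem:dbl} with $p=p_*$ gives
\[
  [w^k,w^k](t)\le C\Big([\bar w^k,\bar w^k]+\epsilon+\int_0^T[\nabla A^k,\nabla A^k]\,d\tau\Big).
\]
The right hand side vanishes as $\epsilon\to0$ uniformly in $k$, because $\bar w^k$ and $\nabla A^k$ are bounded and converge in $\Lloc$. Conclude by Lemma~\ref{lem:cpt} and~(i).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ex}}

\paragraph{1: Existence.}
Truncate $\phi$ and $\Phi$ outside the values that $(u_i,\theta*u)$ can attain when $\norm u_{L^\infty}\le\bar U+1$. Set $u^k(t)=\bar u$ for $t\le0$. Using Lemma~\ref{lem:frozen} on successive intervals of length $1/k$, let $u_i^k$ be the Kru\v zkov solution with field $A^k(t)=\theta*u^k(t-1/k)$.

As long as $\norm{u^k}_{L^\infty}\le\bar U+1$, the gradients $\nabla A^k$ are uniformly bounded, so $\norm{u^k(t)}_{L^\infty}\le\bar U+Ct$. We take $T_*=\min\{\hat T,1/C\}$. Lemma~\ref{lem:dbl} with $p=p_*$, together with~\eqref{eq:conv} and Gronwall's lemma for $\sup_{\tau\le t}[u^k,u^k](\tau)$, gives
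\begin{equation}\label{eq:self}
  [u^k,u^k](t)\le C\left([\bar u,\bar u]+\epsilon\right).
\end{equation}
By Lemma~\ref{lem:cpt}, a subsequence converges to some $u$. Then $A^k\to\theta*u$ and $\nabla A^k\to D\theta*u$ in $\Lloc$, so $u$ is a solution. The construction can be restarted, with time steps bounded below as long as $u$ stays bounded. This proves~(i).

\paragraph{2: Compactness.}
The solutions in~(ii) satisfy~\eqref{eq:self}, with their own data on the right hand side. Hence Lemma~\ref{lem:cpt} applies in the same way.

\paragraph{3: Integrability.}
Test~\eqref{eq:ent}, for $c=0$, with an integrable generated weight $p$. By~($\boldsymbol\lambda$), \eqref{eq:conv} and Gronwall's lemma,
\begin{equation}\label{eq:L1}
  \sup_t\int|u(t)|\,p\le C\Big(\int|\bar u|\,p+\iint\lambda_U\,p\Big).
\end{equation}
By monotone convergence, this holds for all generated weights. The choice $p_0=1$ bounds $\norm{u(t)}_{L^1}$. The choice $p_0=\min\{1,e^{|x|-r}\}$ shows that $\sup_t\int_{|x|>r}|u(t)|\to0$ as $r\to+\infty$. This proves~(iii).
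\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
In case~(a), let $\mathcal P$ consist of the translates of $p_*$. In case~(b), let it consist of the translates of the weights generated by $\min\{1,e^{r-|x|}\}$, $r>0$. In both cases $\sup_{p\in\mathcal P}\int|g|\,p$ is equivalent to $\norm g_X$. Set
\[
  \delta(t)=\norm{\theta*(u-v)(t)}_{L^\infty},\qquad s(t)=\int_0^t\delta(\tau)\,d\tau,\qquad e_0=\norm{\bar u-\bar v}_X .
\]

\paragraph{1: Propagation of the Modulus.}
Apply Lemma~\ref{lem:dbl} with $u$ as second argument. Then $\Gamma\le C$ for all $p\in\mathcal P$, by~\eqref{eq:L1} in case~(b). Summing over $i$ and using~\eqref{eq:conv} and Gronwall's lemma,
\begin{equation}\label{eq:gron}
  [v,u](t)\le e^{C(1+s(t)/\epsilon)}\left([\bar v,\bar u]+C\epsilon\right),\qquad
  [u,u](t)\le C\left([\bar u,\bar u]+\epsilon\right).
\end{equation}
Concavity gives $\omega(|z|)\le(1+|z|/\epsilon)\,\omega(\epsilon)$, so $[\bar u,\bar u]\le C\omega(\epsilon)$. Therefore $[u,u](t)\le C\omega(\epsilon)$. For $\epsilon=|z|$, the triangle inequality and~\eqref{eq:rho} yield
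\[
  \int|u(t,x+z)-u(t,x)|\,p(x)\,dx\le C\,[u,u]_{\epsilon,p(\cdot-z)}+[u,u]_{\epsilon,p}\le C\omega(|z|),
\]
which is~(i).

\paragraph{2: The Solutions in Terms of the Fields.}
We have $\int|u-v|\,p\le[v,u]+[u,u]$ and $[\bar v,\bar u]\le Ce_0+[\bar u,\bar u]$. Thus~\eqref{eq:gron} implies
\begin{equation}\label{eq:A}
  \norm{u(t)-v(t)}_X\le C\left(e_0+\omega(\epsilon)\right)\qquad\text{for all positive }\epsilon\ge s(t).
\end{equation}

\paragraph{3: The Fields in Terms of the Solutions.}
Let $\theta_h$ be a standard mollification of $\theta$ at scale $h\in\left]0,1\right]$. Then
\[
  \norm{\theta-\theta_h}_{L^\infty}\le Ch^\gamma,\qquad\norm{\theta_h}_{L^\infty}\le C,\qquad\norm{\nabla\theta_h}_{L^\infty}\le Ch^{\gamma-1}.
\]
For each of these three kernels $\eta$, we have $\norm{\eta*g}_{L^\infty}\le C\norm\eta_{L^\infty}\norm g_X$. In case~(a), this uses the compactness of the support.

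The fluxes of $u$ and $v$ differ in $X$ by at most $C\norm{u-v}_X$, and so do the sources. We estimate $(\theta-\theta_h)*(u-v)$ directly, and $\theta_h*(u-v)$ by testing the two equations with $\theta_h(x-\cdot)$. The result is
\begin{equation}\label{eq:B}
  \delta(t)\le C\Big(h^\gamma\norm{u(t)-v(t)}_X+e_0+h^{\gamma-1}\int_0^t\norm{u-v}_X\,d\tau\Big).
\end{equation}

\paragraph{4: Comparison.}
For $\mathcal L\ge1$, let $y'=\mathcal L\,y\,\mu(y)$ with $y(0)=y_0$. Since $\omega$ is non decreasing,
\[
  \int_0^t\omega(y)\,d\tau=\frac1{\mathcal L}\int_{y_0}^{y(t)}\mu(r)^\gamma\,dr
  \le\omega(y(t))^{\frac\gamma{1+\gamma}}\int_0^{y(t)}r^{-\frac\gamma{1+\gamma}}\,dr
  \le2\,y(t)\,\mu(y(t))^\gamma .
\]
Consider the largest interval $[0,t_1]$ on which $s\le y$. There, \eqref{eq:A} with $\epsilon=y(t)$ gives $\norm{u-v}_X\le C\omega(y)=C\,y\,\mu(y)^{1+\gamma}$. Choosing $h=1/\mu(y(t))$ in~\eqref{eq:B}, we obtain $\delta\le C'y\,\mu(y)$, with $C'$ independent of $\mathcal L$.

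Take $\mathcal L=\max\{1,C'\}$. Then $s\le y-y_0<y$ on $[0,t_1]$, so $t_1=T$ and~\eqref{eq:stab} follows. Under~\eqref{eq:O}, $y(t)\to0$ as $y_0\to0$, which gives uniqueness.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:sharp}}
We write $x=(x_1,x_2,x')$, with $x'\in\R^{N-2}$. We prove non uniqueness for an auxiliary problem and transfer it to~\eqref{eq:sat} in the last step.

\paragraph{1: The Kernel.}
Let $G$ be the convolution of $|\cdot|$ with a smooth even probability density that is supported in $[-1,1]$ and is at least $1/2$ on $[-1/2,1/2]$. Then $G(a)=|a|$ for $|a|\ge1$, $G''\ge0$, and $G''\ge1$ on $[-1/2,1/2]$. Define
\[
  H(z)=\begin{cases}
    |z_2|^{1+\gamma}/(\gamma(1+\gamma)) & \text{in case (i) with }\gamma>0,\\
    z_2^2/2+|z_1|\,G(z_2/z_1) & \text{in case (i) with }\gamma=0,\\
    (z_2^2/2)\,\log^4\left(e/|(z_3,z_4)|\right) & \text{in case (ii).}
  \end{cases}
\]
Let $K$ be $(-\partial_2H,\partial_1H,0,\dots,0)$ times a smooth cutoff that equals $1$ on $\B_1$ and is supported in $\B_2$. Then $K$ has the regularity claimed for $\theta$, and $K\in W^{1,q}$ for some $q>1$. On $\B_1$,
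\begin{equation}\label{eq:K}
  \div K=0,\qquad\partial_2^2H\ge1,\qquad|\partial_1\partial_2H|\le\partial_2^2H .
\end{equation}
Indeed, $\partial_1H=0$ except in the second case. In that case $\partial_2^2H=1+G''(z_2/z_1)/|z_1|$ and $|\partial_1\partial_2H|=|z_2/z_1|\,G''(z_2/z_1)/|z_1|$.

Let $Q$ be the cube $3e_2+\left]-3,3\right[^N$, with inner normal $\mathbf n$. Choose $W\in C_c^\infty(\R^N;\R^N)$ with $W=e_2$ on $\B_1$ and $W\cdot\mathbf n\ge1$ on $\partial Q$. Let $g=\one_{\B_\beta}/|\B_\beta|$, with $\beta$ so small that $V^0=W*g$ satisfies
\[
  V^0=e_2\ \text{ on }\B_{1/2},\qquad V^0\cdot\mathbf n\ge1/2\ \text{ on }\partial Q .
\]

\paragraph{2: The Datum.}
For $j\ge j_0$, with $j_0$ large, set $h_j=2^{-j}$. We use boxes
\[
  R=\left]\xi-\ell_j,\xi+\ell_j\right[\times\left]-h_j,h_j\right[\times S_j\subset\B_{1/4},
\]
where $S_j$ is a box in $\R^{N-2}$ (with $|S_j|=1$ if $N=2$). Let $\mathcal R_j^\pm$ be a family of $M_j$ disjoint such boxes in $\{2h_j<\pm x_1<4h_j\}$. Define $\bar w=1$ on the half $\{x_1<\xi\}$ of each box, $\bar w=0$ on the other half, and $\bar w=\one_Q$ elsewhere. Then $\bar w$ is non decreasing in $x_2$ on $\B_{1/2}$.

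Put $P_j=M_jh_j|S_j|$. Let $\kappa_j$ be a lower bound for $\partial_2^2H(x-y)$ when $x$ and $y$ lie in boxes of opposite families $\mathcal R_j^\pm$. Let $L=12(2C_0+1)$, where $C_0$ is the absolute constant of Step~5. We require that $\ell_j$ be the shortest side of the boxes, and that
\begin{equation}\label{eq:par}
  M_j\ell_j\le h_j\le P_j,\qquad P_j\kappa_jh_j^2\ge L,\qquad
  \sum_jh_j\log\frac1{\ell_j}<\infty,\qquad\sum_jP_j\,\ell_j^{1/2}<\infty .
\end{equation}
The boxes of index $j$ modify $\one_Q$ by a function of $L^1$ norm $4P_j\ell_j$ and of total variation at most $CP_j$. Hence, for $r=|z|$,
\begin{equation}\label{eq:modw}
  \norm{\bar w(\cdot+z)-\bar w}_{L^1}\le Cr+C\sum_jP_j\min\{r,\ell_j\}.
\end{equation}
By~\eqref{eq:par}, this is at most $Cr^{1/2}$ for $r\le1$.

\emph{Case (i).} Take $S_j=\left]0,1/(8N)\right[^{N-2}$. For $z=x-y$ as above, $|z_2|<2h_j$ and $4h_j<|z_1|<8h_j$, so we may take $\kappa_j=h_j^{\gamma-1}/8$. Set $M_j=\lceil8Lh_j^{-2-\gamma}/|S_j|\rceil$, so that $P_j$ is comparable to $2^{j(1+\gamma)}$.

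As~\eqref{eq:O} fails, $\mu$ is unbounded near $0$. Let $r_j$ be the largest $r<1$ with $\mu(r)=2^j$, and set $\ell_j=64^{-j}r_j$. Since $r>r_j$ implies $2^j>\mu(r)$,
\[
  \sum_j2^{-j}\log\frac1{r_j}=\int_0^1\sum_{j\colon r_j<r}2^{-j}\,\frac{dr}r\le2\int_0^1\frac{dr}{r\,\mu(r)}<\infty .
\]
All the conditions in~\eqref{eq:par} follow. In~\eqref{eq:modw}, the indices with $r_j\ge r$ satisfy $2^j\le\mu(r)$, so they contribute at most $Cr\mu(r)^{1+\gamma}=C\omega(r)$. For the other indices, $P_j\ell_j\le C\,64^{-j}\omega(r_j)\le C\,64^{-j}\omega(r)$. Thus $\bar w$ has modulus $C\omega$.

\emph{Case (ii).} Take $b_j=\exp(-2^{7j/8})$ and
\[
  S_j=\left]0,b_j\right[^2\times\left]0,1/(8N)\right[^{N-4},\qquad
  \kappa_j=2^{7j/2},\qquad M_j=\lceil1/|S_j|\rceil,\qquad\ell_j=b_j^3 .
\]
Then $h_j\le P_j\le2h_j$ and~\eqref{eq:par} holds. Since $\sum_jP_j<\infty$, we have $\bar w\in BV$.

\paragraph{3: The Auxiliary Problem.}
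For $\sigma\in[0,1/8]$, consider
\begin{equation}\label{eq:aux}
  \partial_tw+\div(f(w)V)=0,\qquad V=V^0+\sigma e_1+K*(w-\bar w),\qquad w(0)=\bar w .
\end{equation}
This is a system of the form~\eqref{eq:main} for $(w,\bar w,\sigma)$, with kernel $(K,-K,g\,e_1)$, in which the last two components have zero flux. By Theorem~\ref{thm:ex}, it has solutions on a common interval $[0,T_0]$, with $T_0\le1$.

Combining~\eqref{eq:ent} for $c=1$ with the equation gives $\partial_t(w-1)^++\div(\one_{w>1}f(w)V)\le0$. Testing with $e^{-|x|}$ and using Gronwall's lemma, we get $w\le1$. In the same way, $w\ge0$.

For a time independent indicator function $w$, inequality~\eqref{eq:ent} is an identity if $c\notin\left]0,1\right[$, and otherwise reads $-2f(c)\,V\cdot Dw\le0$. Hence
\begin{equation}\label{eq:stat}
  \text{an indicator function $w$ with $V\cdot Dw\ge0$ is a stationary Kru\v zkov solution.}
\end{equation}
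In particular, $w\equiv\bar w$ solves~\eqref{eq:aux} when $\sigma=0$.

Now let $\sigma>0$ and let $w$ be the solution found above. The equation gives
\begin{equation}\label{eq:weak}
  w(t)-\bar w=-\div\int_0^tf(w)V\,d\tau ,
\end{equation}
so $|K*(w-\bar w)|\le Ct$. Reducing $T_0$, independently of $\sigma$, we have $|V-V^0|\le1/4$. By~\eqref{eq:stat}, $\one_Q$ is then a Kru\v zkov solution with the same field as $w$, and the two data agree outside $\B_{1/4}$. By Lemma~\ref{lem:frozen}(i), reducing $T_0$ again,
\[
  w(t)=\one_Q=\bar w\quad\text{outside }\B_{1/3},\qquad t\in[0,T_0].
\]
Consequently, on $\B_{1/2}$ we have $\div V=0$ and $V_l=0$ for $l\ge3$.

\paragraph{4: Bounds on the Velocity.}
Define the non decreasing functions
\[
  D(t)=\sigma+\int_0^t\!\!\int f(w),\qquad J_R(t)=\int_0^t\!\!\int_Rf(w),\qquad J_j^\pm=\sum_{R\in\mathcal R_j^\pm}J_R .
\]
For $x\in\B_{1/2}$, \eqref{eq:weak} gives
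\[
  V_1(t,x)=\sigma+\int_0^t\!\!\int\left(\partial_2^2H(x-y)\,V_2(\tau,y)+\partial_1\partial_2H(x-y)\,V_1(\tau,y)\right)f(w(\tau,y))\,dy\,d\tau .
\]
Since $V_2\ge3/4$ and $|V_1|\le1/4$, by~\eqref{eq:K} the bracket is at least $\frac12\partial_2^2H(x-y)$. Using both lower bounds $1$ and $\kappa_j$ for $\partial_2^2H$, we find
\begin{equation}\label{eq:low}
  V_1\ge\tfrac14\left(D+\kappa_jJ_j^\mp\right)\qquad\text{on the boxes of }\mathcal R_j^\pm .
\end{equation}

For an upper bound, let $\bar w_r$ be a standard mollification of $\bar w$ at scale $r\le1$. By~\eqref{eq:weak} and~\eqref{eq:modw},
\[
  \norm{w-\bar w}_{L^1}=\int(w-\bar w)(1-2\bar w)\le\int(w-\bar w)(1-2\bar w_r)+Cr^{1/2}\le\frac{CD}r+Cr^{1/2}.
\]
If $D\le1$, the choice $r=D^{2/3}$ gives $\norm{w-\bar w}_{L^1}\le CD^{1/3}$. By H\"older's inequality, $|V-e_2|+|\nabla V|\le C_1D^\alpha$ on $\B_{1/2}$, where $\alpha=(1-1/q)/3$ and $C_1\ge1$ is independent of $\sigma$. With $d_j=(\ell_j/C_1)^{1/\alpha}$, we conclude that
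\begin{equation}\label{eq:up}
  D(t)\le d_j\quad\Longrightarrow\quad|V-e_2|+|\nabla V|\le\ell_j\ \text{ on }[0,t]\times\B_{1/2}.
\end{equation}

\paragraph{5: One Tooth.}
Fix $j$, drop it from the notation, and work on a time interval where $D\le d_j$. Integrate~\eqref{eq:ent} over $c\in[0,1]$. Since $\int_0^1|w-c|\,dc=\frac12-f(w)$ and $\div V=0$, on $\B_{1/2}$ we get
\begin{equation}\label{eq:prod}
  \partial_tf(w)\ge\div\left(\Xi(w)V\right),\qquad
  \Xi(w)=\tfrac16(1-2w)^3=\tfrac16-\tfrac13w-\tfrac23(1-2w)f(w).
\end{equation}
Fix $\chi\in C_c^\infty(\left]-1,1\right[;[0,1])$ equal to $1$ on $[-1/2,1/2]$. For a box $R$, set
\[
  \psi(x)=\chi\Big(\frac{x_1-\xi}\ell\Big)\,\chi\Big(\frac{x_2}h\Big)\,\one_S(x'),\qquad
  \zeta(t)=V_1(t)\,\partial_1\psi+V_2(t)\,\partial_2\psi .
\]
No derivatives in $x'$ occur, so $\psi$ and $\zeta(t)$ are admissible test functions. By~\eqref{eq:up} and $\ell\le h\le1$,
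\[
  |\zeta(t)|\le C/h,\qquad|V(\tau)\cdot\nabla\zeta(t)|\le C/h^2\quad\text{for }\tau\le t,
\]
with $C$ depending only on $\chi$. The divergence theorem and~\eqref{eq:weak} give
\[
  \int\zeta=0,\qquad
  \int\bar w\,\zeta=\int_{\{x_1=\xi\}}V_1\psi\ge h|S|\inf_RV_1,\qquad
  \Big|\int(w-\bar w)\,\zeta\Big|\le\frac C{h^2}\,J_R .
\]
Test~\eqref{eq:prod} with $\psi$ on $[0,t]$. Since $f(\bar w)=0$ and $J_R'\ge\int f(w)\psi$, we obtain, for an absolute constant $C_0$,
\begin{equation}\label{eq:tooth}
  J_R'+\frac{C_0}h\,J_R+\frac{C_0}{h^2}\int_0^tJ_R\,d\tau\ge\frac{h|S|}3\int_0^t\inf_RV_1\,d\tau .
\end{equation}

\paragraph{6: The Cascade.}
Let $Y(t)=\int_0^t(J^++J^-)\,d\tau$. Sum~\eqref{eq:tooth} over the $2M$ boxes of index $j$. By~\eqref{eq:low}, the right hand side of the sum is at least $\frac P{12}\big(\kappa Y+2\int_0^tD\big)$. Hence, by~\eqref{eq:par},
\begin{equation}\label{eq:ode}
  Y''+\frac{C_0}h\,Y'\ge\frac{C_0+1}{h^2}\,Y+\frac h6\int_0^tD\,d\tau .
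\end{equation}
The non negative function $Z=Y'+(C_0+1)Y/h$ thus satisfies $Z'\ge Z/h+\frac h6\int_0^tD$. It follows that $Z(t_0+2h)\ge h^3D(t_0)/3$, and that $Z$ grows at least at rate $1/h$ afterwards. On the other hand, $Z\le(C_0+2)D/h$, because $t\le1$. So there is an absolute $c_0\in\left]0,1\right[$ such that
\begin{equation}\label{eq:grow}
  D(t)\ge c_0\,h_j^4\,D(t_0)\,e^{(t-t_0)/h_j}\qquad\text{whenever }t_0+2h_j\le t\le T_0\text{ and }D(t)\le d_j .
\end{equation}
Define
\[
  \Delta_j=h_j\Big(2+\log\frac1{c_0\,h_j^4\,d_{j+1}}\Big),\qquad t_j=\sum_{l\ge j}\Delta_l .
\]
By~\eqref{eq:par}, the series converges, so $t_j\to0$. If $D(t_0)\ge d_{j+1}$ and $t_0+\Delta_j\le T_0$, then $D(t_0+\Delta_j)\ge d_j$. Otherwise~\eqref{eq:grow} would apply and give $D(t_0+\Delta_j)>1\ge d_j$.

Since $D(0)=\sigma\ge d_l$ for all large $l$, a downward induction yields $D(t_j)\ge d_j$ whenever $t_j\le T_0$. Neither $t_j$ nor $d_j$ depends on $\sigma$. Let $\sigma\to0$. By Theorem~\ref{thm:ex}(ii), we obtain a solution $w$ of~\eqref{eq:aux} with $\sigma=0$ such that
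\[
  \int_0^{t_j}\!\!\int f(w)\ge d_j>0\qquad\text{for all large }j .
\]
This solution differs from $\bar w$ on every initial time interval. The problem is autonomous, so we may stay at $\bar w$ up to any time $\tau$ and then follow $w(t-\tau)$. For any $T>0$, the choices $\max\{0,T-T_0\}\le\tau<T$ give distinct solutions on $[0,T]$.

\paragraph{7: Reduction to~\eqref{eq:sat}.}
Let $\B_\varrho$ contain the supports of $K$, $W$, $g$ and the closure of $Q\cup\B_1$. Let $a_1,\dots,a_4$ be the points $0,1,4,6$ multiplied by $10\varrho\,e_1$. The twelve differences $a_i-a_l$, $i\ne l$, are at distance at least $10\varrho$ from each other and from $0$. Define
\[
  \theta(z)=K(z-a_1+a_2)+K(z-a_2+a_1)+\sum_{i=1}^2\Big(\frac{W(z-a_i+a_4)}{|\B_\beta|}-K(z-a_i+a_3)\Big),
\]
which does not depend on $\omega$. For each solution $w$ of Step~6, and for $w\equiv\bar w$, set
\[
  u(t,x)=w(t,x-a_1)+w(t,x-a_2)+\bar w(x-a_3)+\one_{\B_\beta}(x-a_4).
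\]
For $x\in\B_\varrho$, the separation of the differences gives
\[
  (\theta*u)(t,a_i+x)=\begin{cases}V^0(x)+K*(w-\bar w)(t,x)&i=1,2,\\0&i=3,4.\end{cases}
\]
Thus~\eqref{eq:ent} holds in the four balls $a_i+\B_\varrho$. It also holds outside the support of $u$, because $f(0)=0$. So $u$ solves~\eqref{eq:sat}. Its datum is the indicator function of a bounded set and has the regularity established for $\bar w$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:1D}}
(i) We use the classical fact that primitives of solutions satisfy a Hamilton--Jacobi equation. Let $u,v$ be solutions with the same datum. Set $A=\theta*u$, $B=\theta*v$ and $\delta(t)=\norm{A(t)-B(t)}_{L^\infty}$, and truncate $\phi$.

By Lemma~\ref{lem:frozen}, $u_i$ and $v_i$ are limits of solutions with a common smooth datum and with mollified fluxes $F^k$ and $G^k$. Let $u^\nu,v^\nu$ be the viscous approximations of these solutions, and set
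\[
  Z=\int_0^t\left(G^k(\tau,x,v^\nu)-F^k(\tau,x,u^\nu)+\nu\,\partial_x(u^\nu-v^\nu)\right)d\tau .
\]
Then $Z$ is bounded, $Z(0)=0$ and $\partial_xZ=u^\nu-v^\nu$. For a bounded coefficient $b$,
\[
  \partial_tZ+b\,\partial_xZ-\nu\,\partial_x^2Z=(G^k-F^k)(t,x,v^\nu).
\]
The maximum principle gives $|Z(t)|\le\int_0^t\sup|G^k-F^k|\,d\tau\le C\int_0^t\delta+C/k$. For every entry $\eta$ of $\theta$, the function $\eta*(u^\nu-v^\nu)=D\eta*Z$ obeys the same bound, up to a constant. Letting $\nu\to0$ and then $k\to\infty$, we get $\delta(t)\le C\int_0^t\delta$. Hence $A=B$, and $u=v$ by Lemma~\ref{lem:frozen}(i).

\smallskip

(ii) We follow the proof of Theorem~\ref{thm:sharp}, with $h_j$ and $\ell_j$ as in its case~(i) for $\gamma=1$, and with $M_j=\lceil Lh_j^{-2}\rceil$. Choose $M_j$ disjoint intervals $R=\left]\xi-\ell_j,\xi+\ell_j\right[$ in $\left]2h_j,4h_j\right[$. Let $E$ be the union of their left halves and of an interval with left endpoint $1$, such that $|E|=1$. Estimate~\eqref{eq:modw} holds with $P_j=M_j$, so $\one_E$ has modulus $C\omega$. Since $\theta*\one_E=1$ near $E$, the function $\one_E$ is a stationary solution.

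Lengthen the last interval by $\sigma\in\left]0,1\right]$, and let $w$ be a solution with the resulting datum $\bar w$. As in Step~3, $0\le w\le1$. Comparing with the null solution, $w$ is supported in $[-1,4]$ up to a time $T_0$ independent of $\sigma$. On a neighborhood of this interval,
\[
  \theta*w-1=\sigma+\int_0^t\!\!\int f(w)=:D(t),\qquad\partial_tf(w)\ge D\,\partial_x\Xi(w)-f(w).
\]
Suppose $D\le d_j:=\ell_j$, and take $\psi=\chi((x-\xi)/\ell_j)$ and $\zeta=D\psi'$. Then $|\zeta|\le C$, $\int\bar w\,\zeta=D$, and
\[
  \Big|\int(w-\bar w)\,\zeta\Big|=D(t)\,\Big|\int_0^t\!\!\int f(w)\left(D(\tau)\psi''+\psi'\right)\Big|\le CJ_R .
\]
Enlarging $C_0$ if necessary, we obtain $J_R'+C_0J_R+C_0\int_0^tJ_R\ge\frac13\int_0^tD$.

Sum over the $M_j$ intervals and let $Y=\int_0^t\sum_RJ_R$. Since $D\ge Y'$,
\[
  Y''+C_0Y'+C_0Y\ge\frac{M_j}6\Big(Y+\int_0^tD\,d\tau\Big).
\]
This implies~\eqref{eq:ode}, and the rest of Step~6 applies unchanged.
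\end{proofof}

{\small
\begin{thebibliography}{99}

\bibitem{ACG} A.~Aggarwal, R.~M. Colombo, P.~Goatin. Nonlocal systems of conservation laws in several space dimensions. \emph{SIAM J. Numer. Anal.} 53 (2015).

\bibitem{AHV} A.~Aggarwal, H.~Holden, G.~Vaidya. On the accuracy of the finite volume approximations to nonlocal conservation laws. arXiv:2306.00142.

\bibitem{BJ} F.~Ben Belgacem, P.-E. Jabin. Compactness for nonlinear continuity equations. \emph{J. Funct. Anal.} 264 (2013). arXiv:1108.4020.

\bibitem{BBKT} F.~Betancourt, R.~B\"urger, K.~H. Karlsen, E.~M. Tory. On nonlocal conservation laws modelling sedimentation. \emph{Nonlinearity} 24 (2011).

\bibitem{Ch} A.~Chodron de Courcel. Well-posedness of multidimensional nonlocal conservation laws with nonlinear mobility and bounded force. arXiv:2512.13535.

\bibitem{CCS} M.~Colombo, G.~Crippa, L.~V. Spinolo. On multidimensional nonlocal conservation laws with $BV$ kernels. arXiv:2408.02423.

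\bibitem{CM} R.~M. Colombo, F.~Marcellini. Nonlocal systems of balance laws in several space dimensions with applications to laser technology. \emph{J. Differential Equations} 259 (2015). arXiv:1504.00163.

\bibitem{DFR} M.~Di Francesco, S.~Fagioli, E.~Radici. Deterministic particle approximation for nonlocal transport equations with nonlinear mobility. arXiv:1801.08770.

\bibitem{IS} M.~Inversi, G.~Stefani. Lagrangian stability for a system of non-local continuity equations under Osgood condition. arXiv:2301.11822.

\bibitem{Kr} S.~N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.} 81(123) (1970), 228--255.

\bibitem{Ku} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16 (1976).

\bibitem{Mi} E.~Miot. A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system. \emph{Comm. Math. Phys.} 346 (2016).

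\bibitem{PD} B.~Perthame, A.-L. Dalibard. Existence of solutions of the hyperbolic Keller--Segel model. \emph{Trans. Amer. Math. Soc.} 361 (2009), 2319--2335.

\bibitem{PR} M.~Perugini, E.~Radici. On the long-time behaviour and asymptotic geometry of nonlocal aggregation equations with saturating mobility. arXiv:2611.27872.

\end{thebibliography}
}

\end{document}
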